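# Hop-constrained Ramsey embeddings: optimal distortion, and why the hop-stretch cannot be O(k)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filtser constructed hop-constrained Ramsey-type embeddings into ultrametrics with inclusion probability Ω(n^{-1/k}). They have either distortion O(k) and hop-stretch O(k log n), or both parameters O(k log log n). He asked whether the log log n factors can be removed. We show that the factor can be removed from the distortion but not from the hop-stretch. Every graph has an embedding with distortion 11k+6 and hop-stretch O(k log log n). On the other hand, for k = (log n)^{Θ(1)}, hop-stretch Ω(k√(log log n / log log log n)) is necessary, whatever the distortion.

## 1. Results

Let $G=(V,E,w)$ be an undirected graph with positive weights and $n\ge4$ vertices. Write $d^{(a)}(x,y)$ for the least weight of an $x$–$y$ path with at most $a$ edges, and $\log=\log_2$.

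An **$(\alpha,\beta,h)$-embedding** consists of an ultrametric $d_U$ on $V$, with the value $\infty$ allowed, and a set $M\subseteq V$, such that
$$d^{(\beta h)}\le d_U\ \text{ on }V\times V,\qquad d_U\le\alpha\, d^{(h)}\ \text{ on }M\times V.$$
Here $\alpha$ is the *distortion* and $\beta$ is the *hop-stretch*. A **partial** embedding is the weaker object in which $d_U$ is defined, and the inequalities hold, only on $M\times M$.

A random embedding has *inclusion probability* $p$ if $\Pr[x\in M]\ge p$ for all $x$. Inclusion probability $1-\epsilon$ corresponds to $n^{-1/k}$ with $k=\Theta(\log n/\epsilon)$.

| Source | Distortion | Hop-stretch | Aspect ratio |
|---|---|---|---|
| Haeupler–Hershkowitz–Zuzic [HHZ21], $k=\Omega(\log n)$ | $O(k\log n)$ | $O(k\log n)$ | polynomial |
| Filtser [Fil21, Theorem 1] | $16(k+1)$ | $O(k\log n)$ | polynomial |
| Filtser [Fil21, Theorem 2] | $O(k\log\log n)$ | $O(k\log\log n)$ | any |
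| **Theorem 1** | $11k+6$ | $O(k\log\log n)$ | any |

Distortion $\Omega(k)$ is necessary even without hop constraints (see [BLMN05, FL21]). I know of no earlier lower bound on the hop-stretch of larger order than $k$. Better embeddings or stronger lower bounds are the main open question of [HHZ21]. Open problem 3 of [Fil21] asks whether the $\log\log n$ factors can be removed, for Ramsey-type and for clan embeddings.

**Theorem 1.** For every $G$, every $h\ge1$ and every real $k\ge1$, there is a random $(11k+6,\ O(k\log\log n),\ h)$-embedding with inclusion probability $n^{-1/k}$. It also satisfies
$$\mathbb E\big[d_U(x,y)\mathbf 1_{x\in M}\big]\le O(\log n)\,d^{(h)}(x,y)\quad\text{for all }x,y.$$

**Theorem 2.** There are constants $c,q_0>0$ with the following property. Let $k\le2^{\sqrt{\log n}}$, let $q=\min\{k,\log n\}\ge q_0$, and let $\alpha\ge1$. There is an $n$-vertex graph for which every random partial $(\alpha,\beta,1)$-embedding with inclusion probability $n^{-1/k}$ has
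$$\beta\ge c\,k\sqrt{\log q/\log\log q}.$$
The aspect ratio of this graph is at most $n^{\log(2\alpha)/\log k}$, which is polynomial when $\alpha\le k^{O(1)}$.

**Corollary 3.** Let $2^{-\sqrt{\log n}/2}\le\epsilon\le1/2$. For inclusion probability $1-\epsilon$, hop-stretch
$$O\Big(\frac{\log n}{\epsilon}\log\log n\Big)\text{ suffices, and }\ \Omega\Big(\frac{\log n}{\epsilon}\sqrt{\frac{\log\log n}{\log\log\log n}}\Big)\text{ is necessary.}$$
The upper bound holds with distortion $O(\log n/\epsilon)$. The lower bound holds for every distortion. It also holds for clan embeddings with $1+\epsilon$ expected copies per vertex.

For the last assertion, restrict a clan embedding to the vertices with one copy. This is a partial embedding with inclusion probability $1-\epsilon$.

**Scope.** Theorem 2 is the main contribution. A gap of roughly $\sqrt{\log\log n}$ remains, and for constant $k$ I prove no superconstant lower bound. The title of the recent preprint [TwB26] announces logarithmic expected distortion. I could not consult its text. I therefore claim no priority for that clause of Theorem 1, and I cannot compare its other parameters with those above.

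## 2. Proof of Theorem 1

We first build a coarse hierarchy by Seymour's ball growing [Sey95], as in [Fil21]. We use the mixed metrics of [HHZ21] and truncated exponential radii [Bar96]. We then refine it by random-order partitions [CKR05, FRT04, MN07], with randomly shifted scales as in [NT12].

The new point is that the coarse hierarchy lets us reset the hop budget after each short block of scales while keeping the telescoping sum.

Put $\nu=\lceil\log\log n\rceil$.

### 2.1 One split

**Lemma 4.** Let $(X,\delta)$ be a metric space, with infinite distances allowed, that has at most $n$ points and diameter greater than 1. There is a random partition of $X$ into two nonempty parts such that, for all $x\in X$ and $0\le r\le1/(12\nu)$,
$$\mathbb E\Big[\mathbf 1_{B(x,r)\subseteq X(x)}\,\big(|X|/|X(x)|\big)^{72\nu r}\Big]\ge1.$$
Here $X(x)$ is the part containing $x$.

*Proof.* Two balls of radius $1/2$ are disjoint, so some $v$ has $|B(v,1/2)|\le|X|/2$. Let $q_a=|B(v,a/(2\nu))|/|X|$. Since $q_0\ge1/n$ and $q_\nu\le1/2$, some $a<\nu$ has $q:=q_a\ge q_{a+1}^2$.

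Choose $R\in[a/(2\nu),(a+1)/(2\nu)]$ at random so that, with $S(t)=\Pr[R\ge t]$, the function $\ln(S+q^2)$ decreases linearly from $\ln(1+q^2)$ to $\ln q^2$ on this interval. Split off $B(v,R)$. Its relative size lies in $[q,\sqrt q]$.

Put $\zeta=12\nu r\le1$, $s=S(\delta(v,x)+r)$ and $s'=S(\delta(v,x)-r)$. The expectation is at least
$$s\,q^{-3\zeta}+(1-s')(1+2\zeta q).\tag{1}$$
Since $1+q^{-2}\le q^{-3}$, we have $s'+q^2\le q^{-\zeta}(s+q^2)$. By convexity $q^2(q^{-\zeta}-1)\le\zeta q$, so $s'\le sq^{-\zeta}+\zeta q$. Also $1+2\zeta q\le\min\{2,q^{-2\zeta}\}$. Hence $s'(1+2\zeta q)\le sq^{-3\zeta}+2\zeta q$, and (1) is at least 1. ∎

### 2.2 The coarse hierarchy

Let $\tau=1/(36000\nu k)$. For $j\in\mathbb Z$ define
$$\delta_j(x,y)=\min_{P:\,x\to y}\big(e^{-j}w(P)+\tau\,\mathrm{hop}(P)/h\big).$$
Choose $j_1$ with $\tau e^{j_1}\ge w(E)$, and start from the partition $\{V\}$. For $j=j_1,j_1-1,\dots$, apply Lemma 4 until every cluster has $\delta_j$-diameter at most 1. Call the result $Q_j$. For $j>j_1$ put $Q_j=Q_{j_1}$.

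Let $M_0$ consist of those $x$ that no split at any level $j$ separates from a point at $\delta_j$-distance at most $2\tau$. Writing $d=d^{(h)}(x,y)$, we have:

* **(Q1)** If $y\in Q_j(x)$, then $d^{(h/\tau)}(x,y)\le e^j$.
* **(Q2)** If $x\in M_0$ and $d\le\tau e^j$, then $y\in Q_j(x)$.
* **(Q3)** $\Pr[x\in M_0]\ge n^{-144\nu\tau}=n^{-0.004/k}$.
* **(Q4)** $\Pr[x\in M_0,\ y\notin Q_j(x)]=O(\nu\log n)\,d\,e^{-j}$.

The first two follow from the definitions. For (Q3), multiply the indicator that $x$ has not yet been excluded from $M_0$ by (size of its cluster)$^{-144\nu\tau}$. By Lemma 4 this is a submartingale.

The same argument within one level $j'$ shows that this level separates $x$ from $y$ with probability at most $72\nu\ln n\cdot\delta_{j'}(x,y)$. If this happens and $x\in M_0$, then $de^{-j'}>\tau$, so $\delta_{j'}(x,y)\le2de^{-j'}$. Summing over $j'\ge j$ gives (Q4).

### 2.3 The fine hierarchy

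Set
$$\gamma=1/(2.02k),\qquad A=\lceil\ln(36000\,\nu\ln(ek))\rceil,\qquad T=200(A+1).$$
Choose $m_0\in\{0,\dots,T-1\}$ and $\theta_0\in[0,1)$ uniformly and independently. The *blocks* are the intervals $[m,m+T)$ with $m\in m_0+T\mathbb Z$. The *levels* are the numbers in $\theta_0+\mathbb Z$.

For a block $m$ and $\theta\in[m-1,m+T+1]$, put $a_m(\theta)=1/\tau+(\theta-m+1)/\gamma$ and
$$B_m(x,\theta)=\{y\in Q_{m+T+A}(x):\ d^{(a_m(\theta)h)}(x,y)\le e^\theta\}.$$
At each level $\theta$, in block $m$, order $V$ independently at random. Each $x$ picks the first point of $B_m(x,\theta)$. Define the ultrametric
$$d_U(x,y)=\sup\{2e^{\theta+1}:\ x,y\text{ pick different points at level }\theta\},\qquad \sup\emptyset=0.$$

**Hop-stretch.** If $d_U(x,y)=2e^{\theta+1}$, then $x$ and $y$ pick the same point at level $\theta+1$. So $d^{(\beta h)}\le d_U$ for $\beta=2/\tau+2(T+1)/\gamma$. This is $O(k\log\log n)$ when $k\le n$. When $k>n$ we may replace $\beta$ by $n$.

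**Distortion.** Let $g\in[\gamma,1]$. Suppose $y\in Q_{m+T+A}(x)$ and $d=d^{(h)}(x,y)\le(1-e^{-g})e^\theta$. Concatenating paths gives
$$B_m(x,\theta-g)\subseteq B_m(y,\theta)\subseteq B_m(x,\theta+g).\tag{2}$$
Let $\mathcal E(x,\theta,g)$ be the event that the first point of the right-hand set lies in the left-hand set. On this event $x$ and $y$ pick the same point.

Let $M$ consist of the $x\in M_0$ for which $\mathcal E(x,\theta,\gamma)$ holds at every level. Suppose $x\in M$ and $d\le(1-e^{-\gamma})e^\theta$. Then $d\le\tau e^{m+T+A}$, so (Q2) and (2) show that level $\theta$ does not separate $x$ from $y$. Therefore
$$d_U(x,y)\le\frac{2e}{1-e^{-\gamma}}\,d\le2e(1+2.02k)\,d\le(11k+6)\,d.$$

**Inclusion probability.** Fix $x$ and the coarse hierarchy. Let $\varphi_m(\theta)=\ln|B_m(x,\theta)|$, and let $\Delta_m$ be its total increase on its domain. By (Q1),
$$\Delta_m\le\ln\big(|Q_{m+T+A}(x)|/|Q_{m-1}(x)|\big).$$
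Averaging over $m_0$ and telescoping gives
$$\mathbb E\sum_m\Delta_m\le\frac{T+A+1}{T}\ln n=1.005\ln n.\tag{3}$$
Given the shifts, $\Pr[\mathcal E(x,\theta,g)]=e^{-\Phi(\theta,g)}$, where $\Phi(\theta,g)=\varphi_m(\theta+g)-\varphi_m(\theta-g)$. Averaging over $\theta_0$ turns the sum over levels into an integral, and $\int_m^{m+T}\Phi(\theta,\gamma)\,d\theta\le2\gamma\Delta_m$. Jensen's inequality, (3) and (Q3) give
$$\Pr[x\in M]\ge n^{-0.004/k-2.01\gamma}\ge n^{-1/k}.$$

**Expected distortion.** Bound $d_U(x,y)$ by the sum of $2e^{\theta+1}$ over the separating levels. Levels with $e^\theta\le2d$ contribute $O(d)$. For $x\in M$, the only other possible levels are the $O(\ln(ek))$ levels with $2d<e^\theta<d/(1-e^{-\gamma})$.

At such a level put $g(\theta)=2de^{-\theta}\in[\gamma,1]$. By (2), separation implies that $y\notin Q_{m+T+A}(x)$ or that $\mathcal E(x,\theta,g(\theta))$ fails. By (Q4) and the choice of $A$, the first possibility contributes $O(d\log n)$ in total.

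The second contributes at most $2e\,\mathbb E\int e^\theta\Phi(\theta,g(\theta))\,d\theta$. A jump of $\varphi_m$ at $t$ is counted only when $|\theta-t|\le g(\theta)\le1$. Those $\theta$ lie in an interval of length $4ed\,e^{-t}$ and satisfy $e^\theta\le e^{t+1}$. So the integral is $O(d)\sum_m\Delta_m$, and (3) completes the proof. ∎

## 3. Reducing Theorem 2 to a gadget

A *chain* is a sequence of graphs $H_1\supseteq\dots\supseteq H_L$ on one vertex set. Every vertex is considered adjacent to itself.

Given a vertex set $M$, let $P_t$ be the partition into the connected components formed by the edges of $H_t$ that have an endpoint in $M$. Then $P_{t+1}$ refines $P_t$. Call $M$ **$\beta$-good** if, for every $t$, any two points in a cluster of $P_t$ are at $H_t$-distance at most $\beta$.

**Proposition 5.** There is $c_0\in(0,1)$ with the following property. Let $\lambda$ be a sufficiently large integer, and put $K=\lambda^4$ and $J=\lambda^{23(\lambda+1)}$. Let $s\ge J^2$ and $\ell\ge40$ be integers. There is a chain of at most $J$ graphs on at most $(KsJ\ell2^\ell)^J$ vertices, and a probability measure $\mu$ on the vertices, such that every $\beta_0$-good set $M$ has $\mu(M)\le1-\epsilon_0$, where
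$$\beta_0=\lambda KsJ\ell/40,\qquad\epsilon_0=c_0/(\sqrt\lambda Ks).$$

*Proof of Theorem 2.* Take the largest $\lambda$ with $J\le q^{1/5}$, so that $\lambda=\Theta(\log q/\log\log q)$. Set
$$\ell=\lceil\log k\rceil,\qquad s=\Big\lfloor\frac{c_0k}{6\ell JK\sqrt\lambda}\Big\rfloor,\qquad m=\Big\lfloor\frac{\log n}{3\ell J}\Big\rfloor.$$
For large $q$ we have $s\ge J^2$ and $m\ge1$. Moreover, the gadget has at most $2^{3\ell J}$ vertices, $\beta_0=\Omega(k\sqrt\lambda)$, and $m\epsilon_0\ge(\log n)/k$.

*Taking a power.* We use a lexicographic power, as in the metric composition of [BLMN05]. Its vertices are the $m$-tuples of gadget vertices. In the graph indexed by $(r,t)$, two tuples are adjacent if their first $r-1$ entries agree and their $r$-th entries are adjacent in $H_t$. In lexicographic order, these graphs form a chain of length $L\le mJ$.

Suppose $M$ is $\beta_0$-good for this chain. Fix a prefix of length $r-1$, and let $M'$ be the set of $r$-th entries of members of $M$ with that prefix. Such a member with entry $a$ is adjacent, in graph $(r,t)$, to the entire fibres over all $H_t$-neighbours of $a$. So the fibres over a nontrivial cluster for $M'$ lie in one cluster for $M$. Paths project to walks in $H_t$, so $M'$ is $\beta_0$-good. Multiplying over $r$ gives
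$$\mu^m(M)\le(1-\epsilon_0)^m<n^{-1/k}.\tag{4}$$

*Assigning weights.* Rename the power chain $H_1,\dots,H_L$. Join distinct $x,y$ by an edge of weight $(2\alpha)^{L-t}$, where $t$ is the last index at which their $H_t$-distance is at most 2, if there is one. Add pendant vertices to reach $n$ vertices. The aspect ratio is as claimed, because $L\le\log n/\log k$.

Take a partial $(\alpha,\beta,1)$-embedding and discard the pendant vertices. Any two points of $M$ in a cluster of $P_t$ are linked by a sequence of points of $M$ with consecutive $H_t$-distances at most 2. Their ultrametric distance is thus at most $\alpha(2\alpha)^{L-t}<(2\alpha)^{L-t+1}$. So they are joined by at most $\beta$ edges, each spanning $H_t$-distance at most 2.

Hence $M$ is $(2\beta+2)$-good. Inclusion probability $n^{-1/k}$ implies $\mathbb E\,\mu^m(M)\ge n^{-1/k}$, so (4) forces $2\beta+2>\beta_0$. ∎

## 4. The gadget

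**Idea.** Each coordinate holds bits that can be changed only by walking a pointer through $\lambda$ zones. The zones contribute equally to the diameter. A cluster of small diameter determines most of the bits, so cluster boundaries must obstruct the walks.

Counting the obstructions separately in each zone gives only $\beta=\Omega(k)$, because one boundary could serve all $\lambda$ zones. However, a boundary that also crosses a deeper zone can be bypassed by slightly displacing a second pointer. These displacements form a martingale, so together they almost preserve the measure.

### 4.1 Construction

In addition to $K=\lambda^4$, put
$$\rho=\lambda,\quad\eta=1/\lambda,\quad W=\lambda^{15},\quad B=\lambda^{23},\quad J_i=J/B^i,\quad s_i=sB^i,\quad D_i=Ws_i.$$
Below, $o(1)$ refers to $\lambda\to\infty$, uniformly in $s$, $\ell$ and $M$.

**Tree and time.** Divide $[J]$ recursively into $B$ equal intervals, down to depth $\lambda$. A node at depth $i$ is an interval of $J_i$ coordinates. The *times* are the nodes in preorder. For a non-root node $v$, let $v^-$ be the preceding time and $v^+$ the last node of its subtree. Its *period* is $[v,v^+]$. Nodes of equal depth have disjoint periods.

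**Pointer path.** The path $\Theta$ consists of zones $1,\dots,\lambda$ in order, followed by one vertex called the *base*. Its first vertex is the *tip*. Zone $i$ has $K+1$ *checkpoints*, with a *piece* of $s_i$ ordinary positions between each two consecutive ones.

Give each checkpoint of zone $i$ probability $\omega_i=\rho/(KJ_i)$. Give each ordinary position probability $\pi=\omega_i/s_i=\rho/(KsJ)$. Zone $i$ then has probability at most $3\rho/J_i$. The base receives the remaining probability, which is $1-o(1)$.

**Vertices.** A vertex is $x=(\theta_c,j_c,y_c)_{c\in[J]}$, with pointer $\theta_c\in\Theta$, selector $j_c\in[\ell]$ and bits $y_c\in\{0,1\}^\ell$. Let $\mu$ be the product measure, with selectors and bits uniform. Since $|\Theta|\le KsJ$, the size bound holds.

**Moves.** There are four kinds.

* An *$i$-move*: each depth-$i$ node moves at most one of its pointers along one edge of zone $i$.
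* One pointer crosses one of the $\lambda$ edges of $\Theta$ that lie in no zone.
* One coordinate whose pointer is at the base changes its selector.
* One coordinate $c$ whose pointer is at the tip flips the bit $y_c(j_c)$.

**The chain.** At time $t$, zone $i$ of coordinate $c$ is *open* if the depth-$i$ node containing $c$ is at most $t$ in preorder. The remaining zones and the base form a final segment of $\Theta$, the *closed part* of $c$.

Write $x\equiv_tx'$ if $x$ and $x'$ differ only in positions of pointers within their closed parts. These equivalence relations define an increasing filtration $\mathcal F_t$. Two vertices are adjacent in $H_t$ if they are $\equiv_t$-equivalent to vertices that are equal or differ by one move. This is a chain of at most $J$ graphs.

### 4.2 Holes and lines

Fix a $\beta_0$-good set $M$, and put
$$u=Ks\,(1-\mu(M)).$$
We must show that $u=\Omega(\lambda^{-1/2})$, so we may assume $u\le1$.

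Let $Z_t$, the set of *holes*, consist of those $x$ whose $H_{t'}$-neighbourhood meets two clusters of $P_{t'}$ for some $t'\le t$. Let $Z$ be the final set of holes. It is disjoint from $M$, so $\mu(Z)\le u/(Ks)$.

Define the *label* $L_t(x)$ to be $*$ if $x\in Z_t$, and $P_t(x)$ otherwise. Equivalent vertices are adjacent and have the same neighbourhood, so $Z_t$ and $L_t$ are $\mathcal F_t$-measurable. A move from a point outside $Z_t$ stays in its $P_t$-cluster. Since $s\ge J^2$,
$$\Pr[x\in Z\mid\theta_c=r]\le1/J\quad\text{whenever $r$ is a checkpoint or the base.}\tag{5}$$

Let $v$ have depth $i\ge1$, and let $c\in v$. A **line** $\Lambda$ of $v$ in direction $c$ is obtained by letting $\theta_c$ range over one piece of zone $i$ and fixing all other variables. Its *ends* $\Lambda^0$ (tip side) and $\Lambda^1$ (base side) have $\theta_c$ at the two adjoining checkpoints. The ends do not belong to $\Lambda$.

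The *weight* $\mathrm{wt}(\Lambda)$ is $1/J$ times the probability of the fixed variables. Thus the lines with a given direction and piece form a probability space, on which we use the filtration induced by $\mathcal F_t$. The lines at each depth have total weight $K$. Also
$$\mathrm{wt}(\Lambda)=\mu(z)Ks/\rho\ \ \text{for }z\in\Lambda,\qquad\mu(\Lambda)=\omega_iJ\,\mathrm{wt}(\Lambda).\tag{6}$$
By (5), the lines with an end in $Z$ have total weight at most $2\lambda K/J=o(1)$.

### 4.3 Small diameter forces a large flux

Let $t(c)$ be the leaf containing $c$. Let $\hat y_c(x)$ be the bitwise $\mu$-majority of $y_c$ on the cluster $P_{t(c)}(x)$. Let $\xi_c(x)$ be the indicator that $\hat y_c(x)$ and $y_c$ agree at bit $j_c$. For a line in direction $c$, define its *flux* as
$$\phi(\Lambda)=\xi_c(\Lambda^1)-\xi_c(\Lambda^0).$$
A line of $v$ has flux zero if its ends share a cluster of $P_{v^+}$. In particular this holds if it avoids $Z_{v^+}$.

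**Lemma 6.** $\sum_\Lambda\mathrm{wt}(\Lambda)\phi(\Lambda)\ge1/10$.

*Proof.* Let $t$ be a leaf with non-root ancestors $v_1,\dots,v_\lambda=t$, and consider a path in $H_t$. Between flips of two different bits of $y_c$, the pointer must visit the base. If $c\in v_i$, this takes at least $Ks_i$ $i$-moves. Each $i$-move moves at most one pointer of $v_i$. Hence
$$d_{H_t}(x,x')\ge\sum_iKs_i\sum_{c\in v_i}\big(|y_c\oplus y_c'|-1\big).$$

Let $e_c=\mathbb E|y_c\oplus\hat y_c|/\ell\le1/2$. Apply the inequality with $x'$ a fixed representative of $P_t(x)$, and take expectations. If $t(c)\ge t$, the majority predicts $y_c$ at least as well as this representative does. Since $s_iJ_i=sJ$,
$$\sum_i\frac1{J_i}\sum_{c\in v_i,\ t(c)\ge t}e_c\le\frac{\beta_0}{KsJ\ell}+\frac\lambda\ell\le\frac\lambda{20}.$$

Take $t=t(c')$ for uniform $c'$, and keep only the terms with $c\ge c'$. This gives $J^{-1}\sum_ce_cp_c\le\lambda/20$, where $p_c=\sum_i\mathrm{rank}_i(c)/J_i$ and $\mathrm{rank}_i(c)$ is the position of $c$ in its depth-$i$ node. Since $p_c+p_{J+1-c}\ge\lambda$, at least half of the coordinates have $p_c\ge\lambda/2$. So the average of $e_c$ is at most $1/10+1/4=0.35$.

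Put $F_c(r)=\mathbb E[\xi_c\mid\theta_c=r]$. We apply (5) three times.

* Resampling $j_c$ at the base preserves the cluster outside $Z$. So the average of $F_c(\text{base})$ is at least $0.65-o(1)$.
* Flipping the selected bit at the tip changes $\xi_c$ outside $Z$. So $F_c(\text{tip})\le1/2+1/J$.
* Each of the $\lambda$ edges outside the zones changes $F_c$ by at most $1/J$.

The remaining increments of $F_c$ along $\Theta$, averaged over $c$, add up to $\sum\mathrm{wt}(\Lambda)\phi(\Lambda)$. ∎

Proposition 5 now follows from the next lemma.

**Lemma 7.** $\sum_\Lambda\mathrm{wt}(\Lambda)\phi(\Lambda)\le O(u\sqrt\lambda)+o(1)$.

## 5. Proof of Lemma 7

### Step 1. Discarding unusable lines

A depth-$i$ node is *crowded* at $x$ if more than $20\rho$ of its pointers are in zone $i$. A line of $v$ is *uncrowded* if $v$ is not crowded on it. It is **regular** if it is uncrowded and avoids $Z_{v^-}$. Regularity is $\mathcal F_v$-measurable.

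A point belongs to $Z_{v^+}\setminus Z_{v^-}$ for at most one $v$ at each depth. It lies on at most $20\rho$ regular lines of that $v$. By (6), at each depth,
$$\mathrm{wt}\{\Lambda:\ \Lambda\text{ is a regular line of some }v\text{ and meets }Z_{v^+}\}\le20u.\tag{7}$$

A regular line of $v$ is **marked at time** $t\in[v,v^+]$ if
$$\Pr[\Lambda\text{ meets }Z_{v^+}\mid\mathcal F_{t'}]\ge\eta\quad\text{for some }t'\in[v,t].$$
A regular line that meets $Z_t$ is marked at time $t$. By (7) and Doob's maximal inequality, the lines at one depth that are ever marked have weight at most $20u/\eta$.

A node $b$ is *blocked* at $x$ if $x$ lies on a regular line of a proper ancestor of $b$ that is marked at time $b^-$. This event is $\mathcal F_{b^-}$-measurable. By (6), ancestors at depth $i$ block a random node of any fixed greater depth with probability at most
$$J_i\omega_i\cdot20u/\eta=20u/\lambda^2.$$
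A line of $v$ is **usable** if it is regular and $v$ is not blocked on it.

Fix a node $v$ of depth $i$, a coordinate $c\in v$, and all variables other than $\theta_c$. The $K$ resulting lines are all usable or all unusable, and their fluxes telescope to a sum of at most 1.

The probability of crowding is at most $(3e/20)^{20\rho}\le2^{-\lambda}$. Membership in $Z_{v^-}$ and blocking are unchanged when $\theta_c$ is moved to the base. So their probabilities here are at most twice their unconditional probabilities. Summing over depths, unusable lines contribute at most $40u+o(1)$ to the flux.

### Step 2. Leaders and crossing points

A usable line of $v$ is **split** if its ends have distinct $L_{v^+}$-labels, neither equal to $*$. We choose a particular hole on each split line.

Number its points, including the ends, $0,\dots,s_i+1$. Let $o$ be the label of point 0. Score a point $+1$ if its label is $o$, and $-1$ otherwise. Let $r\in\{0,\dots,s_i\}$ be the first index maximizing the sum of the scores of $0,\dots,r$. Point $r+1$ is the **leader** of the line.

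Point $r$ has label $o$ and point $r+1$ does not. They share a cluster of $P_{v^+}$, so the leader lies in $Z_{v^+}$ and is not an end. The choice is $\mathcal F_{v^+}$-measurable. Maximality also gives:

> **(L)** Suppose the leader is more than $D$ steps from both ends. At least half of the $D$ points before it have label $o$. At least half of the $D$ points starting with it have a label other than $o$.

Next let $b$ have depth $i$. Let $N_b(x)$ consist of the points reached from $x$ by a possibly empty $i$-move that uses only nodes up to $b$. Define $N_b^-(x)$ in the same way, using only nodes before $b$. Let $R_b$ consist of those $x$ for which $N_b^-(x)$ lies in one cluster of the final partition but $N_b(x)$ does not.

At each depth, the sets $R_b$ are disjoint subsets of $Z$. They have the following property.

> **(R)** Start at $x\notin Z$ and move one pointer of $b$ step by step inside zone $i$. If no visited point lies in $R_b$, then all visited points lie in one final cluster.

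Indeed, consecutive points $x',x''$ satisfy $N_b^-(x'')\subseteq N_b(x')$. By induction, $N_b$ of every visited point lies in the cluster of $x$.

### Step 3. Choosing carriers

Choose each pair $(b,a)$, with $b$ a non-root node and $a\in b$, independently with probability $p=1/(\rho\sqrt\lambda)$. A **carrier** is a split line of $b$ in direction $a$, for a chosen pair $(b,a)$. A usable line of $v$ is **carried** if it contains the leader of a carrier belonging to a proper descendant of $v$. Define:

* $X_1$, the weight of the split lines that are not carried;
* $X_2$, the weight of the carriers;
* $X_3=\sum\mathrm{wt}(\Gamma)|\Gamma\cap R_b|$, summed over chosen $(b,a)$ and uncrowded lines $\Gamma$ of $b$ in direction $a$.

By (6), (7) and the disjointness of the sets $R_b$, both $\mathbb EX_2$ and $\mathbb EX_3$ are at most $20p\lambda u$.

For a hole $z$, list the split lines with leader $z$ by decreasing depth. The periods of their nodes all contain the time at which $z$ became a hole. So these nodes lie on one root-to-leaf path, and each contributes at most $20\rho$ lines.

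The lines in the list correspond to distinct pairs $(b,a)$. After the first carrier in the list, at most $20\rho$ further lines are uncarried. Hence $\mathbb EX_1\le(u/\rho)(1/p+20\rho)$. We can therefore fix the chosen pairs so that
$$X_1+\rho X_2+\rho X_3=O(u\sqrt\lambda).\tag{8}$$

A usable line with nonzero flux is split or has an end in $Z$. It therefore remains to bound the flux of the carried lines.

### Step 4. Planes

Assign each carried line to the pair $(b,a)$ carrying it for which $b^+$ is smallest, breaking ties in a fixed order. Being assigned to $(b,a)$ is $\mathcal F_{b^+}$-measurable.

From now on, $\Lambda$ is a line of a node $v$ of depth $i$, in direction $c$. It is assigned to $(b,a)$, where $b$ has depth $i'>i$. On $\Lambda$, the pointer $\theta_a$ lies in a piece of zone $i'$, so $a\ne c$.

Shifting $\theta_a$ by $\delta$ within that piece gives a line $\Lambda+\delta$. These lines are the *rows* of a **plane**. We consider only planes arising in this way from an assigned line. They have the following properties.

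1. All rows have the same weight and are $\equiv_{b^-}$-equivalent. They are regular. They are unmarked at time $b^-$, because $b$ is not blocked on the carrier.
2. The plane consists of $s_i$ lines in direction $a$, each with at most one leader. So at most $s_i$ rows are assigned to $(b,a)$.
3. The ends of the rows form two uncrowded lines of $b$, the *faces*. Each has weight $s_i\,\mathrm{wt}(\Lambda)$.
4. For a given $b$, a line is a row of at most $20\rho$ planes. For a given $i$, a line is a face of at most $40\rho$ planes. This is because neither $b$ nor $v$ is crowded on a plane.

We discard two kinds of assigned lines.

**(a) The pointer $\theta_a$ is within $D_i$ steps of an end of its piece.**

First suppose the distance is at most $D_{i-1}$. Take a union bound over $a\in v$ and its positions. For each $(i,i')$, these lines have weight at most
$$K\cdot J_i\cdot2KD_{i-1}\pi=2K\rho W/B=2\lambda^{-3}.$$
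Their total weight is $o(1)$.

Otherwise the distance lies in $(D_{i-1},D_i]$. Charge $\Lambda$ to a carrier of the pair $(b,a)$ whose leader it contains. The leader's position determines $i$. So each carrier is charged by at most $20\rho$ lines, each of the carrier's own weight by (6). The total is at most $20\rho X_2$.

**(b) More than $\eta D_i$ rows of the plane are marked at time $b^+$.**

By property 2, the assigned weight in such a plane is at most $1/(\eta W)$ times its marked weight. By property 1, those rows first became marked during the period of $b$. For a given row and $i'$, this determines $b$. By property 4, the total discarded weight is at most
$$\lambda^2\cdot\frac1{\eta W}\cdot20\rho\cdot\frac{20u}{\eta}=o(1).$$

Call the remaining assigned lines **tame**. Being tame and assigned to $(b,a)$ is $\mathcal F_{b^+}$-measurable.

### Step 5. Bypassing the boundary

Let $\Lambda$ be tame. Its *upper* rows are $\Lambda+\delta$ and its *lower* rows are $\Lambda-\delta$, for $1\le\delta\le D_i$. Call a row *clear* if it avoids $Z_{b^+}$. The label $L_{b^+}$ is constant on a clear row.

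At most $\eta D_i$ rows are not clear. So (L), applied to the carrier, gives
$$\text{some clear upper row and some clear lower row have different labels.}\tag{9}$$

For $j\in\{0,1\}$, set $\sigma_j=+1$ if all clear upper rows have label $L_{b^+}(\Lambda^j)$, and set $\sigma_j=-1$ otherwise. These signs are $\mathcal F_{b^+}$-measurable. Define
$$\psi(\Lambda)=\frac1{D_i}\sum_{\delta=1}^{D_i}\Big[\xi_c\big((\Lambda+\sigma_1\delta)^1\big)-\xi_c\big((\Lambda+\sigma_0\delta)^1\big)\Big].$$
Both terms are evaluated on the same face. We claim that
$$\sum_{\Lambda\text{ tame}}\mathrm{wt}(\Lambda)\,|\phi(\Lambda)-\psi(\Lambda)|\le O(\rho X_3+u)+o(1).\tag{10}$$

Always $|\phi-\psi|\le2$. Lines with an end in $Z$ have weight $o(1)$, so consider the others.

Call $\Lambda$ *trapped* if one of its ends has points of $R_b$ within $D_i$ steps on both sides, along its face $\Gamma$. That end lies between consecutive points of $\Gamma\cap R_b$ at some distance $g\le2D_i$. By properties 2–4, one such gap accounts for trapped weight at most
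$$40\rho\,\mathrm{wt}(\Gamma)\sum_{i:\,2D_i\ge g}\min\{1,g/s_i\}\le120\rho\,\mathrm{wt}(\Gamma).$$
Here we used $s_{i+1}\ge2D_i$. So trapped lines have total weight at most $120\rho X_3$.

Suppose $\Lambda$ is not trapped. Each end $\Lambda^j$ then has a side with no point of $R_b$ within $D_i$ steps. By (R), the points of the face on that side lie in the final cluster of $\Lambda^j$. Consequently all clear rows on that side have label $L_{b^+}(\Lambda^j)$.

If that side is the upper one, then $\sigma_j=+1$ by definition. If it is the lower one, then $\sigma_j=-1$ by (9). In both cases $\xi_c((\Lambda+\sigma_j\delta)^j)=\xi_c(\Lambda^j)$ for $1\le\delta\le D_i$. Therefore
$$\phi(\Lambda)-\psi(\Lambda)=\frac1{D_i}\sum_{\delta=1}^{D_i}\phi(\Lambda+\sigma_0\delta).$$

The absolute value of this is at most $f(\Lambda)$, the fraction of the rows $\Lambda+\sigma_0\delta$ that meet $Z_{v^+}$. For every tame line, trapped or not, at most an $\eta$ fraction of these rows is marked at time $b^+$. Each unmarked row meets $Z_{v^+}$ with conditional probability less than $\eta$. Thus $\mathbb E[f\mid\mathcal F_{b^+}]\le2\eta$ on the tame lines assigned to $(b,a)$.

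Tame lines have total weight at most $20\lambda u$ by (7). So $\sum_{\text{tame}}\mathrm{wt}(\Lambda)f(\Lambda)\le40u$, which proves (10).

### Step 6. The displacements cancel

Fix $c$, a piece of zone $i$, and a depth $i'>i$. Work in the probability space of the corresponding lines. For each descendant $b$ of $v$ at depth $i'$, define
$$g_b(\Lambda')=\frac1{D_i}\sum_{a\in b}\ \sum_{\substack{\Lambda\text{ tame,}\\ \text{assigned to }(b,a)}}\ \sum_{\delta=1}^{D_i}\Big(\mathbf 1_{\Lambda'=\Lambda+\sigma_1\delta}-\mathbf 1_{\Lambda'=\Lambda+\sigma_0\delta}\Big).$$
Rows of a plane have equal probability, so
$$\mathbb E\big[\psi\cdot\mathbf 1_{\text{tame, assigned at depth }i'}\big]=\mathbb E_{\Lambda'}\Big[\xi_c\big((\Lambda')^1\big)\sum_bg_b(\Lambda')\Big].\tag{11}$$

The function $g_b$ is $\mathcal F_{b^+}$-measurable. Each of its terms transfers mass between equally likely lines in one atom of $\mathcal F_{b^-}$, so $\mathbb E[g_b\mid\mathcal F_{b^-}]=0$. The periods of the nodes $b$ are disjoint. Hence the functions $g_b$ are orthogonal.

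Properties 2 and 4 give $|g_b|\le20\rho s_i/D_i=20\rho/W$. Each line is assigned only once, so $\sum_b\mathbb E|g_b|\le2$. The absolute value of (11) is therefore at most
$$\Big\|\sum_bg_b\Big\|_2\le\sqrt{40\rho/W}.$$
Averaging over $c$, and summing over pieces and pairs of depths, gives
$$\Big|\sum_{\Lambda\text{ tame}}\mathrm{wt}(\Lambda)\psi(\Lambda)\Big|\le K\lambda^2\sqrt{40\rho/W}=O(1/\lambda).$$

Together with Steps 1, 3 and 4 and inequality (10), this bounds the total flux by $O(u+X_1+\rho X_2+\rho X_3)+o(1)$. By (8), this proves Lemma 7, and hence Proposition 5 and Theorem 2. ∎
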